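\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\El}{\mathbb{E}_{\lambda}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{convention}{Convention}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the quenched CLT for the one-periodic Aztec diamond in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zografos's quenched Central Limit Theorem (CLT) for the height function of the Aztec diamond with random one-periodic edge weights. For fixed weights, the joint moments of exponential statistics of the particles are given by a contour integral. Centering the statistics replaces one rational function under this integral by its mixed difference. This gives Wick's formula for the diamond of size $M$ with an error $O(1/M)$, uniformly in the weights. The randomness of the environment enters only through a strong law for the power sums of the weights, so no CLT for the environment is needed.
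\end{abstract}

\section{Introduction}

\subsection{Overview}

Domino tilings of the Aztec diamond go back to \cite{EKLP}. For the uniform measure, the height fluctuations are governed by the Gaussian Free Field \cite{CJY}, \cite{BuG}. Models with random edge weights are much more recent \cite{BPZ}, \cite{DVP}. For i.i.d.\ one-periodic weights, Bufetov, Petrov and Zografos \cite{BPZ} found that averaging over the environment can hide the Gaussian Free Field behind larger fluctuations. Zografos \cite{Z} then proved that it reappears for almost every fixed environment, for a large class of dependent weights. This quenched CLT is the subject of the present paper.

The proof in \cite{Z} expands products of differential operators of arbitrary order and classifies the resulting terms by induction. Further inductions show that the divergent terms cancel after centering. The same analysis is then applied to the fourth moment, over the environment, of each quenched moment. Our proof has none of these steps. It uses the Pieri and branching rules, one residue computation, the fundamental theorem of calculus and the Borel--Cantelli lemma.

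Several earlier methods treat related models with deterministic weights. When all the parameters $x_i$ below equal $1$, one can apply the general CLT for Schur generating functions of Bufetov and Gorin \cite{BuG}, as noted in \cite{BPZ}; see also \cite{BL}. That theorem is itself proved by expanding differential operators. Duits \cite{Du} gives a general CLT for non-colliding processes in terms of recurrence matrices.

The method closest to ours is that of Macdonald difference operators. Turning their action into nested contour integrals is due to Borodin and Corwin \cite{BC}, and to \cite{BCGS} for several levels. Versions for Schur processes are in \cite{Agg}, \cite{Ahn2}. Our Lemma \ref{exact} is a formula of this known type, and we prove it from scratch. Borodin and Gorin \cite[Section 4]{BG} showed by a combinatorial lemma that such integrals lead to Wick's formula. Their approach has been applied to tilings in \cite{Ahn1}, \cite{ARVP}, and by Li and Vuleti\'c \cite{LV} to periodic $q$-volume weights on rail-yard graphs, a family that includes the Aztec diamond. Writing a centered moment as a single integral is also known; see for example \cite{Li}.

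We shorten this route in two ways. First, we read the centered integrand as a mixed difference quotient. Its limit is one Taylor coefficient, so there are no cumulants or sums over graphs to estimate. Second, we keep the contours fixed and prove Wick's formula uniformly in the weights, before any limit of the environment is taken. Concentration of the quenched moments then needs no separate proof.

\subsection{The model}

The Aztec diamond graph of size $M$ is an $M\times M$ array of $4$-cycles, in which neighboring cycles share a vertex. A dimer covering is a perfect matching of this graph, and its probability is proportional to the product of its edge weights. The weights are one-periodic if all the cycles of the $i$th row carry the same four weights. Two of the four can be normalized to $1$. We call the other two $w_i$ and $x_i$, placed as in \cite[Figure 1]{Z}, and we write
\[ w_i=\frac{\beta_i}{1-\beta_i},\qquad x_i=1-y_i,\qquad i=1,\dots,M. \]
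The weights are random and may depend on $M$. Those for different $M$ are defined on one probability space, with an arbitrary coupling. We write $\mathbb{P}_{\beta,y}$ and $\El$ for probability and expectation given the weights, and $\E$ for the total expectation.

\subsection{Main results}

We state the results informally here. The first is the main theorem of \cite{Z} (Theorem 1 there, made precise in Theorem 12).

\begin{theorem}[Informal version of Theorems \ref{LLN} and \ref{quenched}]
Suppose that the partial power sums of the weights, divided by $M$, have convergent means and centered fourth moments of order $M^{-2}$. Then, for almost every environment, the height function has a deterministic limit shape and Gaussian Free Field fluctuations.
\end{theorem}

These hypotheses are implied by those of \cite{Z}, for both types of CLT appropriate weights (see Remark \ref{compare}). As in \cite{Z}, the words ``Gaussian Free Field'' refer to a Gaussian limit with the covariance (\ref{cov}); see \cite{BuG} for the geometric meaning of such formulas. The theorem rests on a statement with no random environment in it.

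\begin{theorem}[Informal version of Proposition \ref{wick}]
For deterministic weights, the centered moments of the height function satisfy Wick's formula, with an explicit covariance, up to an error $O(1/M)$ that is uniform in the weights and in the levels.
\end{theorem}

Section \ref{S2} fixes the notation. In Section \ref{S3} we prove the contour integral formula and the Law of Large Numbers. Section \ref{S4} completes the proof of the quenched CLT. Section \ref{S5} is a supplement, in which annealed limit theorems are deduced from the same formulas.

\section{Preliminaries}\label{S2}

\subsection{Dimer coverings and signatures}

Let $\GT_n$ be the set of integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, called signatures, and let $|\lambda|=\sum_i\lambda_i$. For $\theta,\lambda\in\GT_n$ and $\mu\in\GT_{n-1}$, we write $\mu\prec\theta$ if $\theta_i\ge\mu_i\ge\theta_{i+1}$ for all $i$, and $\theta\succ_v\lambda$ if $\theta_i-\lambda_i\in\{0,1\}$ for all $i$. A classical bijection \cite{Joh}, \cite[Section 2]{BK} identifies dimer coverings with sequences
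\[ \emptyset=\lambda^{(0)}\prec\theta^{(1)}\succ_v\lambda^{(1)}\prec\dots\prec\theta^{(M)}\succ_v\lambda^{(M)}=(0,\dots,0), \]
where $\theta^{(n)},\lambda^{(n)}\in\GT_n$. Under $\mathbb{P}_{\beta,y}$ such a sequence has probability
\begin{equation}\label{measure}
\frac1Z\prod_{n=1}^M w_n^{|\theta^{(n)}|-|\lambda^{(n)}|}\,x_n^{|\theta^{(n)}|-|\lambda^{(n-1)}|}.
\end{equation}
All our statements concern the measure (\ref{measure}), which may be taken as the definition of the model. We keep the standing assumption of \cite{Z}.

\begin{convention}\label{conv}
There is a fixed $\delta\in(0,1)$ such that $|y_i|<1-\delta$ and $0<\beta_i<1$ for all $i$ and $M$.
\end{convention}

The particles of level $N$ are the points $\ell_i=\lambda_i^{(N)}+N-i\in[0,M-1]$, and the height function on that level is their counting function. We study it through
\[ p_k^{(N)}=\sum_{i=1}^N\ell_i^k,\qquad Q_k^{(N)}=\frac{p_k^{(N)}-\El p_k^{(N)}}{M^k},\qquad S_N(q)=\sum_{i=1}^N q^{\ell_i}. \]
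By Cauchy's formula,
\begin{equation}\label{extract}
\frac{p_k^{(N)}}{M^k}=\frac{k!}{2\pi\ii}\oint_{|s|=1}S_N(e^{s/M})\frac{ds}{s^{k+1}}.
\end{equation}
All contours in this paper are positively oriented.

\subsection{The one-periodic measure and Schur functions}

The Schur function of $\lambda\in\GT_n$ is $s_\lambda(u_1,\dots,u_n)=\det(u_i^{\lambda_j+n-j})/V$, where $V=\prod_{i<j}(u_i-u_j)$. For a function $F$ of $n$ variables, put
\[ (\mathcal T_nF)(u_1,\dots,u_{n-1})=\Big[F(u_1,\dots,u_n)\prod_{i=1}^n(1+w_nu_i)\Big]_{u_n=x_n}. \]
The Pieri and branching rules \cite[Section I.5]{Mac} state that
\[ s_\lambda\prod_{i=1}^n(1+wu_i)=\sum_{\theta\succ_v\lambda}w^{|\theta|-|\lambda|}s_\theta,\qquad s_\theta\big|_{u_n=x}=\sum_{\mu\prec\theta}x^{|\theta|-|\mu|}s_\mu. \]
Hence $\mathcal T_n$ produces the $n$th factor of (\ref{measure}):
\begin{equation}\label{transfer}
\mathcal T_ns_\lambda=\sum_{\mu,\theta:\ \mu\prec\theta\succ_v\lambda}w_n^{|\theta|-|\lambda|}x_n^{|\theta|-|\mu|}s_\mu.
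\end{equation}

\section{The Law of Large Numbers}\label{S3}

In the first two subsections the weights are deterministic.

\subsection{Difference operators}

For a symmetric function $F$ of $n$ variables, put
\begin{equation}\label{D}
(\mathcal D_qF)(u_1,\dots,u_n)=\sum_{i=1}^n\Big(\prod_{j\ne i}\frac{qu_i-u_j}{u_i-u_j}\Big)F(u_1,\dots,qu_i,\dots,u_n).
\end{equation}
This is Macdonald's first operator in the Schur case. It multiplies $F$ by $V$, sums the $n$ substitutions $u_i\mapsto qu_i$, and divides by $V$. Every monomial of $Vs_\lambda$ has the exponents $\lambda_i+n-i$ in some order, so
\[ \mathcal D_qs_\lambda=\Big(\sum_{i=1}^nq^{\lambda_i+n-i}\Big)s_\lambda. \]
Let $1\le N_1\le\dots\le N_r\le M$. Starting from $s_{(0,\dots,0)}=1$ and using this relation and (\ref{transfer}), we get
\begin{equation}\label{word}
Z\,\El\prod_{a=1}^rS_{N_a}(q_a)=(\mathcal T_1\cdots\mathcal T_{N_1})\mathcal D_{q_1}(\mathcal T_{N_1+1}\cdots\mathcal T_{N_2})\cdots\mathcal D_{q_r}(\mathcal T_{N_r+1}\cdots\mathcal T_M)\,1.
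\end{equation}

\subsection{Two lemmas}

Define
\[ H_N(\zeta)=\prod_{i=1}^N(\zeta-x_i)\prod_{j=N+1}^M(1+w_j\zeta),\qquad A_N(\zeta)=\frac{\zeta H_N'(\zeta)}{MH_N(\zeta)}. \]
By Convention \ref{conv}, $H_N$ has no zeros in the annulus $\Omega=\{1-\delta<|\zeta-1|<1\}$. From now on $C_1,\dots,C_r\subset\Omega$ are arbitrary fixed circles with center $1$ and strictly increasing radii. For $\zeta_a\in C_a$, put
\begin{equation}\label{Pi}
\Pi_\zeta(t_1,\dots,t_r)=\prod_{a<b}\left(1+\frac{t_at_b}{(\zeta_b-\zeta_a-t_a)(\zeta_b-\zeta_a+t_b)}\right).
\end{equation}
This function does not depend on the weights.

\begin{lemma}\label{exact}
Let $1\le N_1\le\dots\le N_r\le M$, and let $q_1,\dots,q_r\neq1$ lie in a small neighborhood of $1$ that depends only on the circles. Then, with $t_a=(q_a-1)\zeta_a$,
\begin{equation}\label{formula}
\El\prod_{a=1}^rS_{N_a}(q_a)=\oint_{C_1}\!\cdots\oint_{C_r}\frac{\Pi_\zeta(t_1,\dots,t_r)}{t_1\cdots t_r}\prod_{a=1}^r\frac{H_{N_a}(q_a\zeta_a)}{H_{N_a}(\zeta_a)}\frac{d\zeta_a}{2\pi\ii}.
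\end{equation}
\end{lemma}

\begin{proof}
Let $U_a$ be the open disc bounded by $C_a$. It contains every $x_i$, and its closure contains neither $0$ nor any $-1/w_j$. Choose the neighborhood of $1$ so that $q^{\pm1}\overline{U_a}\subset U_b$ for all $q$ in it and all $a<b$. Write
\[ g^{\otimes n}=g(u_1)\cdots g(u_n),\qquad h_a(u)=\frac{q_a\zeta_a-u}{\zeta_a-u}. \]
Our operators act on such products by
\begin{align}
\mathcal T_n\,g^{\otimes n}&=\tilde g(x_n)\,\tilde g^{\otimes(n-1)},\qquad\text{where }\tilde g(u)=(1+w_nu)g(u),\label{ruleT}\\
\mathcal D_{q_a}g^{\otimes n}&=\oint_{C_a}\frac{g(q_a\zeta_a)}{t_a\,g(\zeta_a)}\,(gh_a)^{\otimes n}\,\frac{d\zeta_a}{2\pi\ii},\qquad\text{for }u_1,\dots,u_n\in U_a.\label{ruleD}
\end{align}
The first rule is the definition of $\mathcal T_n$. The second holds for every rational $g$ with no zeros in $\overline{U_a}$ and no poles in $\overline{U_a}\cup q_a\overline{U_a}$. Indeed, for distinct $u_i$ the only possible poles inside $C_a$ are $\zeta_a=u_i$, and the residue at $u_i$ is the $i$th term of (\ref{D}). Coinciding $u_i$ are covered by continuity.

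Now evaluate (\ref{word}) from right to left, starting with $g=1$. At each stage we have an integral of scalar multiples of $g^{\otimes n}$, with
\[ g(u)=\prod_{j>n}(1+w_ju)\prod_bh_b(u), \]
where $b$ runs over the operators $\mathcal D_{q_b}$ already applied. This representation is valid when all the $u_i$ lie inside the circles already used. The circles are used from the largest to the smallest. So the inclusions $q^{\pm1}\overline{U_a}\subset U_b$ ensure both that the next operator evaluates the representation only where it is valid, and that the zeros $q_b\zeta_b$ and poles $\zeta_b$ of $g$ satisfy the condition for (\ref{ruleD}).

It remains to collect the scalars. The operators $\mathcal T_n$ and $\mathcal D_{q_a}$ contribute, respectively,
\[ \prod_{j\ge n}(1+w_jx_n)\prod_{b:\,N_b\ge n}h_b(x_n)\qquad\text{and}\qquad\frac1{t_a}\prod_{j>N_a}\frac{1+w_jq_a\zeta_a}{1+w_j\zeta_a}\prod_{b>a}\frac{h_b(q_a\zeta_a)}{h_b(\zeta_a)}. \]
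The factors $1+w_jx_n$ multiply to $Z$, by the case $r=0$. The factors $h_a(x_n)$ with $n\le N_a$, together with the product over $j>N_a$, give $H_{N_a}(q_a\zeta_a)/H_{N_a}(\zeta_a)$. Finally, with $d=\zeta_b-\zeta_a$,
\[ \frac{h_b(q_a\zeta_a)}{h_b(\zeta_a)}=\frac{(d+t_b-t_a)\,d}{(d-t_a)(d+t_b)}=1+\frac{t_at_b}{(d-t_a)(d+t_b)}.\qedhere \]
\end{proof}

\begin{lemma}\label{ratio}
Uniformly in the weights, in $N$, in $|s|=1$ and in $\zeta$ in a compact subset of $\Omega$, we have $A_N(\zeta)=O(1)$ and, for large $M$,
\[ \frac{H_N(e^{s/M}\zeta)}{H_N(\zeta)}=\exp\Big(s\int_0^1A_N(e^{\tau s/M}\zeta)\,d\tau\Big)=e^{sA_N(\zeta)}+O(1/M). \]
\end{lemma}

\begin{proof}
The function $A_N$ is the average of $\zeta/(\zeta-\xi)$ over the $M$ zeros $\xi$ of $H_N$, all of which lie outside $\Omega$. So $A_N$ and $A_N'$ are uniformly bounded on compact subsets of $\Omega$. The first equality follows by integrating the logarithmic derivative of $\tau\mapsto H_N(e^{\tau s/M}\zeta)$, and the second follows from these bounds.
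\end{proof}

\subsection{Random weights and the limit shape}

\begin{definition}\label{regular}
We call the random weights \emph{regular} if, for every $k\ge0$ and $\gamma\in(0,1]$, the averages
\begin{equation}\label{sums}
\frac1M\sum_{i\le\gamma M}y_i^k\qquad\text{and}\qquad\frac1M\sum_{i\le\gamma M}\beta_i^k
\end{equation}
have the following properties as $M\to\infty$:
\begin{enumerate}
\item[(i)] their means converge, to limits denoted by $\mathfrak c_k(\gamma)$ and $\mathfrak g_k(\gamma)$;
\item[(ii)] their centered fourth moments are $O(M^{-2})$.
\end{enumerate}
For regular weights and $1-\delta<|z|<1$, we set
\[ \mathbf A_\gamma(z)=\frac{1-z}{z}\Big(\sum_{k\ge1}\big(\mathfrak g_k(1)-\mathfrak g_k(\gamma)\big)z^k-\sum_{k\ge0}\mathfrak c_k(\gamma)z^{-k}\Big). \]
\end{definition}

\begin{remark}\label{compare}
The weights of \cite[Theorem 12]{Z} are regular. They are $\varepsilon$-CLT appropriate with $\varepsilon\in\{1/2,1\}$, which requires the centered averages (\ref{sums}), multiplied by $M^\varepsilon$, to converge in the sense of moments to a Gaussian family. The fourth moments in (ii) are therefore $O(M^{-4\varepsilon})=O(M^{-2})$.

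That theorem is stated in terms of the series $\mathbf F_1(z)=\sum_{k\ge0}\mathfrak c_kz^k$ and $\mathbf F_2(z)=\sum_{k\ge0}\mathfrak g_kz^k$, which are defined for LLN appropriate weights \cite[Definition 1]{Z}. The one-factor case of that definition is (i), with $\mathfrak c_k(\gamma)=\gamma\mathfrak c_k$ and $\mathfrak g_k(\gamma)=\gamma\mathfrak g_k$. In this case
\begin{equation}\label{theirs}
\mathbf A_\gamma(z)=(1-\gamma)\frac{1-z}{z}\big(\mathbf F_2(z)-1\big)+\gamma\,\frac{z-1}{z}\,\mathbf F_1\Big(\frac1z\Big).
\end{equation}
\end{remark}

\begin{theorem}\label{LLN}
For regular weights there is an event of probability one on which the following hold for all $\gamma\in(0,1]$, with $N=\lfloor\gamma M\rfloor$ and $M\to\infty$:
\begin{enumerate}
\item $A_N(1-z)\to\mathbf A_\gamma(z)$, uniformly on compact subsets of $\{1-\delta<|z|<1\}$.
\item For every $k\ge0$ and $1-\delta<\rho<1$, in $\mathbb P_{\beta,y}$-probability,
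\[ \frac{p_k^{(N)}}{M^{k+1}}\longrightarrow\frac1{2\pi\ii(k+1)}\oint_{|z|=\rho}\mathbf A_\gamma(z)^{k+1}\frac{dz}{z-1}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
By (i), (ii), Markov's inequality and the Borel--Cantelli lemma, almost surely the averages (\ref{sums}) converge to $\mathfrak c_k(\gamma)$ and $\mathfrak g_k(\gamma)$ for all $k$ and all rational $\gamma$. Replacing $\gamma$ by $\gamma'$ changes them by at most $|\gamma-\gamma'|+1/M$, so on the same event this holds for all $\gamma$. Now
\begin{equation}\label{laurent}
A_N(1-z)=\frac{1-z}{z}\Big(\sum_{k\ge1}\frac{z^k}M\sum_{j>N}\beta_j^k-\sum_{k\ge0}\frac{z^{-k}}M\sum_{i\le N}y_i^k\Big).
\end{equation}
The $k$th terms of the two series are bounded by $|z|^k$ and $((1-\delta)/|z|)^k$, so dominated convergence gives the first claim.

For the second, take $q_a=e^{s_a/M}$ with $|s_a|=1$, and $N_a=N$, in Lemma \ref{exact}. Then $Mt_a=s_a\zeta_a+O(1/M)$ and $\Pi_\zeta=1+O(M^{-2})$. Lemma \ref{ratio} and (\ref{extract}) give
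\[ \El\Big[\Big(\frac{p_k^{(N)}}{M^{k+1}}\Big)^r\Big]=\Big(\frac1{2\pi\ii}\oint_{C_1}\frac{A_N(\zeta)^{k+1}}{k+1}\frac{d\zeta}\zeta\Big)^r+O(1/M). \]
Substitute $\zeta=1-z$ and use the first claim. The cases $r=1,2$ and Chebyshev's inequality finish the proof.
\end{proof}

The measures $M^{-1}\sum_i\delta_{\ell_i/M}$ are supported in $[0,1]$, so the second claim gives a limit shape for the height function. It is the limit shape of a model with deterministic weights, namely of any one environment in the event above.

\section{The Quenched Central Limit Theorem}\label{S4}

\begin{theorem}\label{quenched}
Let the weights be regular. For almost every environment, the family
\[ \big\{Q_k^{(\lfloor\gamma M\rfloor)}\big\}_{k\ge1,\ 0<\gamma\le1} \]
converges under $\mathbb P_{\beta,y}$, in the sense of moments and of finite-dimensional distributions, to a centered Gaussian family $\{\mathbf G_k^{\gamma}\}$. For $\gamma_1\le\gamma_2$ and any $1-\delta<\rho_1<\rho_2<1$,
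\begin{equation}\label{cov}
\operatorname{Cov}(\mathbf G_{l}^{\gamma_1},\mathbf G_{k}^{\gamma_2})=\frac{-1}{4\pi^2}\oint_{|z_1|=\rho_1}\oint_{|z_2|=\rho_2}\frac{\mathbf A_{\gamma_1}(z_1)^{l}\,\mathbf A_{\gamma_2}(z_2)^{k}}{(z_1-z_2)^2}\,dz_2\,dz_1.
\end{equation}
\end{theorem}

With (\ref{theirs}), this is the covariance of \cite[Theorem 12]{Z}. As there, the two nested contours enclose all the $y_i$ and none of the $1/\beta_j$. We deduce the theorem from the next proposition. Let $\mathcal P_2(r)$ be the set of pairings of $\{1,\dots,r\}$, which is empty for odd $r$.

\begin{proposition}\label{wick}
Fix $k_1,\dots,k_r\ge1$. For all deterministic weights satisfying Convention \ref{conv} and all $1\le N_1\le\dots\le N_r\le M$,
\[ \El\prod_{a=1}^rQ_{k_a}^{(N_a)}=\sum_{P\in\mathcal P_2(r)}\prod_{\{a,b\}\in P}\oint_{C_a}\oint_{C_b}\frac{A_{N_a}(\zeta_a)^{k_a}A_{N_b}(\zeta_b)^{k_b}}{(\zeta_a-\zeta_b)^2}\frac{d\zeta_b\,d\zeta_a}{(2\pi\ii)^2}+O\Big(\frac1M\Big). \]
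The implied constant depends only on $\delta$, on $k_1,\dots,k_r$ and on the circles.
\end{proposition}

\begin{proof}
Let $q_a=e^{s_a/M}$ with $|s_a|=1$ and $M$ large, and write $X_a=S_{N_a}(q_a)$. Multiplying out,
\[ \El\prod_{a=1}^r(X_a-\El X_a)=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{r-|J|}\,\El\Big[\prod_{a\in J}X_a\Big]\prod_{a\notin J}\El X_a. \]
Apply Lemma \ref{exact} to each expectation, always using the circle $C_a$ for the index $a$. Setting $t_a=0$ in (\ref{Pi}) removes exactly the factors that involve $a$. So the product of expectations indexed by $J$ is the integral (\ref{formula}) with $\Pi_\zeta(t)$ replaced by $\Pi_\zeta(t^J)$, where $t^J_a=t_a$ for $a\in J$ and $t^J_a=0$ otherwise. Therefore
\begin{equation}\label{centered}
\El\prod_{a=1}^r(X_a-\El X_a)=\oint_{C_1}\!\cdots\oint_{C_r}\Delta\cdot\prod_{a=1}^r\frac{H_{N_a}(q_a\zeta_a)}{H_{N_a}(\zeta_a)}\frac{d\zeta_a}{2\pi\ii},
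\end{equation}
where $\Delta$ is the mixed difference quotient
\[ \Delta=\frac{\sum_J(-1)^{r-|J|}\,\Pi_\zeta(t^J)}{t_1\cdots t_r}=\int_{[0,1]^r}(\partial_1\cdots\partial_r\Pi_\zeta)(\tau_1t_1,\dots,\tau_rt_r)\,d\tau. \]
The last equality is the fundamental theorem of calculus, applied once in each variable with $\zeta$ held fixed.

The circles are disjoint, so $\Pi_\zeta$ is holomorphic and bounded on a fixed polydisc around $0$, uniformly in $\zeta$. Since $t_a=O(1/M)$, the quotient $\Delta$ is within $O(1/M)$ of $\partial_1\cdots\partial_r\Pi_\zeta(0)$, which is the Taylor coefficient of $t_1\cdots t_r$ in $\Pi_\zeta$. Up to multiples of $t_a^2$ and $t_b^2$, the factor of (\ref{Pi}) indexed by $a<b$ is $1+t_at_b/(\zeta_a-\zeta_b)^2$. Hence
\[ \Delta=\sum_{P\in\mathcal P_2(r)}\prod_{\{a,b\}\in P}\frac1{(\zeta_a-\zeta_b)^2}+O(1/M). \]

Insert this in (\ref{centered}), and use Lemma \ref{ratio} to replace the $a$th ratio by $e^{s_aA_{N_a}(\zeta_a)}$. The total error is $O(1/M)$, uniformly in the weights, the levels and the $s_a$. Finally, integrate in each $s_a$ as in (\ref{extract}). This turns $X_a-\El X_a$ into $Q_{k_a}^{(N_a)}$, and $e^{s_aA_{N_a}(\zeta_a)}$ into $A_{N_a}(\zeta_a)^{k_a}$. For each pairing, the remaining integral factors into the stated double integrals.
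\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
Fix an environment in the event of Theorem \ref{LLN}. Apply Proposition \ref{wick} with $N_a=\lfloor\gamma_aM\rfloor$, where $\gamma_1\le\dots\le\gamma_r$, and substitute $\zeta_a=1-z_a$. By the first claim of Theorem \ref{LLN}, each double integral converges to the corresponding integral (\ref{cov}), which does not depend on the radii by Cauchy's theorem. The case $r=2$ shows that (\ref{cov}) is a limit of covariances, so it is the covariance of a centered Gaussian family. By Wick's formula, all joint moments converge to those of this family. Gaussian laws are determined by their moments, so the finite-dimensional distributions converge as well.
\end{proof}

\section{The Annealed Central Limit Theorem}\label{S5}

This section is not needed for the main theorem. We write $\dot X=X-\E X$ and $N=\lfloor\gamma M\rfloor$, and we let either $\sigma_M=\sqrt M$ or $\sigma_M=1$. We assume that for every $\gamma$, every $n\geq1$ and every compact $K\subset\Omega$,
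\begin{equation}\label{unif}
\sup_{\zeta\in K}\|M\dot A_N(\zeta)\|_{L^n}=O(\sigma_M).
\end{equation}
This is not among the hypotheses of the annealed theorems of \cite{Z}, but Remark \ref{needed} shows that it cannot simply be dropped. Consider the centered linear statistics of the weights
\[ L_k^\gamma=\frac1{2\pi\ii}\oint_{C_1}\mathbf A_\gamma(1-\zeta)^k\,M\dot A_N(\zeta)\,\frac{d\zeta}\zeta. \]

\begin{theorem}\label{annealed}
Let the weights be regular and satisfy (\ref{unif}). Suppose that $\{L_k^\gamma/\sigma_M\}$ converges in the sense of moments to a family $\{\mathbf L_k^\gamma\}$. Then $\{\dot p_k^{(N)}/(\sigma_MM^k)\}$ converges in the sense of moments to $\{\mathbf L_k^\gamma\}$ if $\sigma_M=\sqrt M$, and to $\{\mathbf L_k^\gamma+\mathbf G_k^\gamma\}$, with $\mathbf L$ and $\mathbf G$ independent, if $\sigma_M=1$.
\end{theorem}

\begin{proof}
The error terms below hold in every $L^n$, uniformly for $\zeta\in C_1$ and $|s|=1$. Put $B=\int_0^1A_N(e^{\tau s/M}\zeta)\,d\tau$. Lemmas \ref{exact} and \ref{ratio} give the exact formula
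\[ \El S_N(e^{s/M})=\frac1{e^{s/M}-1}\oint_{C_1}e^{sB}\frac{d\zeta}{2\pi\ii\zeta}. \]
By Cauchy's formula, (\ref{unif}) also holds for the derivative of $\dot A_N$, so $\dot B=\dot A_N(\zeta)+O(\sigma_M/M^2)$. Moreover, $B$ is bounded, and $\E B\to\mathbf A_\gamma(1-\zeta)$ by Theorem \ref{LLN} and dominated convergence. Taylor's formula at $\E B$ gives
\[ e^{sB}-\E e^{sB}=se^{s\E B}\dot B+O(\sigma_M^2/M^2)=se^{s\mathbf A_\gamma(1-\zeta)}\dot A_N(\zeta)+o(\sigma_M/M). \]
By (\ref{extract}), we get $M^{-k}(\El p_k^{(N)}-\E p_k^{(N)})=L_k^\gamma+o(\sigma_M)$, that is,
\[ M^{-k}\dot p_k^{(N)}=Q_k^{(N)}+L_k^\gamma+o(\sigma_M). \]
By Proposition \ref{wick}, the quenched moments of the $Q$'s are bounded uniformly in the environment. This settles the case $\sigma_M=\sqrt M$. By Theorem \ref{quenched}, these moments converge almost surely, and hence in $L^2$, to the moments of $\mathbf G$. The $L$'s depend only on the environment. So for $\sigma_M=1$ the Cauchy--Schwarz inequality gives
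\[ \textstyle\E[\prod Q\prod L]=\E\big[\El[\prod Q]\prod L\big]\longrightarrow\E[\prod\mathbf G]\;\E[\prod\mathbf L] \]
for all finite products.
\end{proof}

\begin{example}
If the pairs $(x_i,\beta_i)$ are i.i.d.\ with a fixed law, then $M\dot A_N(\zeta)$ and $L_k^\gamma$ are sums of $M$ independent bounded centered variables. The theorem applies with $\sigma_M=\sqrt M$, and $\mathbf L$ is Gaussian by the classical CLT.
\end{example}

\begin{example}
Let $x_i=1$, and let $\beta_j=a$ for the last $\Xi_M$ indices and $\beta_j=b$ for the others, where $\Xi_M$ is binomial with $M$ trials and mean tending to $l$. Then $M\dot A_N$ is a fixed function multiplied by the centered version of $\min(\Xi_M,M-N)$. The theorem applies with $\sigma_M=1$, and for $\gamma<1$
\[ \mathbf L_k^\gamma=\frac{\mathbf P-l}{2\pi\ii}\oint_{|z|=\rho}\mathbf A_\gamma(z)^k\Big(\frac b{1-bz}-\frac a{1-az}\Big)dz, \]
where $\mathbf P$ is Poisson with mean $l$. This recovers \cite[Theorem 11]{Z}.
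\end{example}

\begin{remark}\label{needed}
A CLT for each fixed power sum of the weights does not by itself imply an annealed CLT. Let $\beta_j=1/2$ and $m=\lfloor\log\log M\rfloor$. Let $y_1,y_2,\dots$ run periodically through the $m$ roots of $T_m(2y)=\pm1/2$, where $T_m$ is the Chebyshev polynomial and the sign is chosen by one fair coin. The roots lie in $(-1/2,1/2)$ and follow the arcsine law in the limit. Their power sums of degree less than $m$ do not depend on the sign. So each centered average (\ref{sums}) is $O(m/M)$, and the weights are LLN appropriate and $1/2$-CLT appropriate, with zero limiting covariance.

On the other hand, differentiating (\ref{formula}) with $r=1$ at $q=1$ gives
\[ \El p_1^{(N)}=\binom N2+(M-N)\sum_{i\le N}\Big(1-\frac1{2-y_i}\Big). \]
The sum of $1/(2-y_i)$ over one period is $2T_m'(4)/(T_m(4)\mp\frac12)$. Its two values differ by at least $\frac25m8^{-m}$, because $T_m'(4)/T_m(4)\ge m/5$ and $T_m(4)\le8^m$. For $0<\gamma<1$, the annealed variance of $p_1^{(N)}$ is therefore at least of order $64^{-m}M^4$, which is much larger than $M^3$. Theorem \ref{quenched} still applies to these weights.
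\end{remark}

\end{document}
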